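\documentclass[a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}

\title{Mean-field limits for signed Coulomb charges\\ at arbitrary coupling and at vanishing temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ Brownian particles in the plane which carry positive or negative charges and interact through the unregularized Coulomb force with strength $\gamma$. A mean-field limit was known along subsequences when $N\gamma$ converges to a small constant.

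We remove the smallness condition for arbitrary initial measures, and prove that the limit is unique if the initial measure has no atoms. For independent initial data with a Lipschitz density we cover the whole range $1/N\lesssim\gamma\ll(\log N)^{-7}$. There we show that, with high probability, every particle stays within distance $C(\log N)^3/\sqrt N$ of its mean-field trajectory, although particles collide. When $N\gamma\to\infty$ this gives a derivation of the inviscid Groma--Balogh equations.
\end{abstract}

\section{Introduction}

This paper concerns the many-particle limit of
\begin{equation}\label{SDE0}
 dX^i_t=\sigma\,dB^i_t+\gamma\sum_{j=1}^N b^ib^jK(X^i_t-X^j_t)\,dt,\qquad i=1,\dots,N.
\end{equation}
Here $X^i\in\R^2$ are positions, $b^i\in\{\pm1\}$ are signs, $B^i$ are independent planar Brownian motions, and $K(x)=x/|x|^2$ with $K(0)=0$.

Van Meurs, Peletier and Slangen \cite{MPS} constructed global weak solutions for $\gamma<\frac12\sigma^2$ and showed that opposite charges collide with positive probability. They also proved that if $N\gamma\to\bar\gamma<\frac12\sigma^2$, then the empirical measures converge along a subsequence to a possibly random solution of a drift-diffusion system. Their result leads to three questions, of which the last two are raised explicitly in \cite{MPS}.
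\begin{enumerate}
\item Is the bound on $\bar\gamma$ needed?
\item Is the limit unique?
\item Is there a mean-field limit when $\frac1N\ll\gamma\ll1$?
\end{enumerate}

To treat all regimes together, we take $1/(N\gamma)$ as the unit of time. Then \eqref{SDE0} becomes
\begin{equation}\label{SDE}
 dX^i_t=\sqrt{2\theta}\,dB^i_t+\frac1N\sum_{j=1}^N b^ib^jK(X^i_t-X^j_t)\,dt,
 \qquad \theta:=\frac{\sigma^2}{2N\gamma},\quad \beta:=\frac1{N\theta}=\frac{2\gamma}{\sigma^2}.
\end{equation}
We call $\theta$ the temperature. The expected equations for the densities of the two species are\footnote{In the original time scale the diffusion coefficient is $\sigma^2/2$; it is written as $\sigma$ in \cite{MPS}.}
\begin{equation}\label{PDE}
 \partial_t\rho^\pm\pm\div(\rho^\pm E)=\theta\Delta\rho^\pm,\qquad E=K*(\rho^+-\rho^-).
\end{equation}
The condition in \cite{MPS} reads $\theta>1$. Question 3 concerns $\theta\to0$, where \eqref{PDE} turns into the equations of Groma--Balogh type \cite{GB} for dislocation densities.

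\subsection{Related literature}

For particles of one kind, we refer to \cite{LY} for the repulsive case and to \cite{FJ,BJW,Tar} for the attractive case with noise. Nguyen and Serfaty \cite{NS} recently treated the attractive planar case without noise. In these problems the antisymmetry of $K$ removes the singularity from the weak formulation. With two species this fails for pairs of opposite sign, since a test function may differ between the species.

Without noise this is a real obstruction. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} derive the inviscid equations from a regularized force, and show that dipoles can destroy the convergence. Systems of several species with noise and a mollified Coulomb force are treated in \cite{CGH} in dimension $d\ge3$. Van Meurs and Tardy \cite{MT} prove strong well-posedness of the variant of \eqref{SDE0} in which colliding particles are removed. For \eqref{SDE0} itself we know of no mean-field result beyond \cite{MPS}.

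\subsection{Main results}

Informally, we prove the following for every weak solution of the particle system.
\begin{enumerate}[label=(\roman*)]
\item (Theorem \ref{t:fixed}) If $N\gamma\to\bar\gamma$ for any $\bar\gamma\in(0,\infty)$, then the flows of empirical measures are tight, and their limit points solve \eqref{PDE}. The initial measure is arbitrary. If it has no atoms, then \eqref{PDE} has exactly one weak solution, and the whole sequence converges.
\item (Theorem \ref{t:rate}) If $1/N\lesssim\gamma/\sigma^2\le c(\log N)^{-7}$ and the initial data are independent with a Lipschitz density, then with high probability all particles are within distance $C(\log N)^3/\sqrt N$ of independent mean-field particles. The constant is uniform as $\theta\to0$.
\item (Corollary \ref{c:inviscid}) For such data and $\frac1N\ll\gamma\ll(\log N)^{-7}$, the limit is \eqref{PDE} with $\theta=0$.
\end{enumerate}

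\subsection{Outline of the proof}

As in \cite{FJ,MPS}, we control close pairs by applying It\^o's formula to their distance. For (i) we localize this estimate, so that it only needs small mass in small discs. To provide the small mass we combine three facts. A localized form of the identity for the dispersion of a cluster, used in \cite{MPS,MT}, excludes atoms at almost every time. An $\e$-regularity lemma, in the spirit of those for the Keller--Segel equation \cite{SS,LSV}, turns the absence of atoms into boundedness. A maximum principle for \eqref{PDE} then preserves boundedness.

For (ii) the pair estimate alone loses a power of $1/\theta$. We use it only below the distance $N^{-8}$. At larger distances we compare any $k\approx\log N$ particles with independent ones by a change of measure acting on these particles only. Such partial Girsanov transforms go back to \cite{JTT}. Its cost is $C^k$ as long as the error in the drift is small compared with $\sqrt\theta$.

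We bound this error by a stability estimate for a mollified empirical measure, as in the theory of moderate interactions \cite{Oel} and in \cite{NS}. The two estimates depend on each other, and we close the loop with a stopping time, as is done for cut-off forces in \cite{LP}. The device which connects them is to subtract from each trajectory a time average of the force exerted by its close neighbours. This replaces a singular drift by a bounded one.

\subsection{Outlook}

We answer question 3 only up to a logarithmic factor: the window $(\log N)^{-7}\lesssim\gamma\ll1$ remains open, and so does fixed $\gamma$. The exponent $7$ is not optimized, but the method needs some logarithm. A disc of radius $\sqrt\theta$ contains about $1/\beta$ particles, and our proof requires this number to be close to its mean in every such disc. We also leave open uniqueness for initial measures with atoms, and the limit $\theta\to0$ for rough data.

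\section{Preliminaries}

Let $S=\R^2\times\{\pm1\}$, with points $(x,b)$. For a function or measure $f$ on $S$ we write $f^\pm$ for its components and $[f]:=f^+-f^-$. Derivatives and convolutions act on $x$, and $\la\cdot,\cdot\ra$ denotes integration. Thus \eqref{PDE} reads $\partial_t\rho+b\div(\rho E)=\theta\Delta\rho$, with $E=K*[\rho]$ and $\div E=2\pi[\rho]$.

\begin{defn}
A weak solution of \eqref{SDE} is a continuous adapted process on a filtered space carrying a Brownian motion $(B^i)_i$, with $\mathcal F_0$-measurable signs, such that a.s.\ $|K(X^i-X^j)|$ is locally integrable in time for all $i,j$ and the integrated form of \eqref{SDE} holds.
\end{defn}

By \cite[Theorem 4.1 and Section 5]{MPS}, such solutions exist if $\beta<1$, for instance when the initial data are exchangeable and integrable with a.s.\ distinct positions.

\begin{defn}
A weak solution of \eqref{PDE} is a curve $\rho\in C([0,\infty);\cP(S))$ whose total density $m=\rho^++\rho^-$ satisfies $\int_0^T\la m_t\otimes m_t,|x-x'|^{-1}\ra\,dt<\infty$ for all $T$, and such that
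\[
 \la\rho_t-\rho_0,\varphi\ra=\int_0^t\la\rho_s,\theta\Delta\varphi+bE_s\cdot\nabla\varphi\ra\,ds
 \qquad\text{for all }\varphi\in C_b^2(S),\ t>0.
\]
\end{defn}

For the particles we set
\[
 \mu:=\frac1N\sum_i\delta_{(X^i,b^i)},\qquad F(x,b):=b\,K*[\mu](x),\qquad
 a_r(x):=\frac1N\sum_j\frac{\one_{0<|x-X^j|<r}}{|x-X^j|}.
\]
We write $F^i$ and $a^i_r$ for their values at particle $i$, and $D^{ij}:=X^i-X^j$. Fix a smooth radial probability density $\chi$ supported in the unit disc, and let $\chi_r:=r^{-2}\chi(\cdot/r)$ and $K_r:=\chi_r*K$. By Newton's theorem,
\begin{equation}\label{Kr}
 |K-K_r|\le\frac{\one_{0<|x|<r}}{|x|},\qquad |K_r|\lesssim\frac1{|x|+r},\qquad|\nabla K_r|\lesssim\frac1{(|x|+r)^2}.
\end{equation}

\subsection{The distance between two particles}

Fix a smooth $\eta$ with $\eta(s)=s$ on $[0,1]$, $0\le\eta'\le1$, and $\eta'=0$ on $[2,\infty)$. Let $H_r(z):=r\eta(|z|/r)\in[0,2r]$ and set $\nabla H_r(0):=0$. Note that $|\nabla H_r|\le\one_{|z|\le2r}$.

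\begin{lem}\label{l:pair}
For $i\ne j$ and $D=D^{ij}$, in the sense that the difference is nondecreasing,
\[
 dH_r(D)\ge\nabla H_r(D)\cdot dD+\Big(2\theta\frac{\one_{0<|D|<r}}{|D|}-\frac{C\theta}r\one_{|D|\le2r}\Big)dt .
\]
\end{lem}

\begin{proof}
Let $s_\nu(z)=(|z|^2+\nu^2)^{1/2}$. Since $\Delta s_\nu\ge1/s_\nu$, the Laplacian of $r\eta(s_\nu/r)$ is at least $\one_{s_\nu<r}/s_\nu-Cr^{-1}\one_{|z|\le2r}$. Its gradient converges boundedly and everywhere to $\nabla H_r$ as $\nu\to0$. Apply It\^o's formula, and pass to the limit by dominated convergence in the integral against $dD$ and by Fatou's lemma in the remaining one.
\end{proof}

\subsection{The limit equation}

For a bounded solution of \eqref{PDE} and $q\ge2$, testing with $\rho^{q-1}$ gives
\begin{equation}\label{Lq}
 \frac d{dt}\|\rho\|_q^q+\theta q(q-1)\la\rho^{q-2},|\nabla\rho|^2\ra=-2\pi(q-1)\int[\rho^q]\,[\rho]\,dx\le0 .
\end{equation}
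For $\theta>0$ this is legitimate because $\rho E\in L^\infty_tL^2_x$ implies $\rho\in L^2_tH^1_x$. For $\theta=0$ we use it only for Lipschitz solutions. In particular, $\|\rho_t\|_\infty$ is nonincreasing.

In Section \ref{s:rate} we use probability densities $\rho^\circ$ on $S$ with
\begin{equation}\label{data}
 \|\rho^\circ\|_{W^{1,1}}+\|\rho^\circ\|_{W^{1,\infty}}+\la\rho^\circ,|x|\ra\le M_0 .
\end{equation}
The next statement is of a classical type; see \cite{Mai} for bounded solutions at $\theta=0$. We include the argument because we need uniformity in $\theta$.

\begin{prop}\label{p:PDE}
Assume \eqref{data} and $0\le\theta\le\Theta$. Then \eqref{PDE} has a unique global solution with datum $\rho^\circ$ which is locally bounded in time in $W^{1,1}\cap W^{1,\infty}$. On $[0,T]$, with constants depending only on $T,\Theta,M_0$,
\[
 \|\rho_t\|_{W^{1,1}}+\|\rho_t\|_{W^{1,\infty}}+\|E_t\|_{W^{1,\infty}}+\la\rho_t,|x|\ra\lesssim1,\qquad
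 \|\rho_t-\rho_s\|_\infty\lesssim|t-s|^{1/2},
\]
and $\rho_t\lesssim|x|^{-1/3}$, $|E_t|\lesssim|x|^{-1/2}$. The solution depends continuously on $\theta$ in $C([0,T];L^1)$.
\end{prop}

\begin{proof}
Write the equation as $\partial_t\rho+bE\cdot\nabla\rho+2\pi b\rho[\rho]=\theta\Delta\rho$. By \eqref{Lq} and conservation of mass, $\rho$ and $E$ are bounded. Differentiating the equation gives, for $1\le q\le\infty$,
\[
 \|\nabla\rho_t\|_q\le\|\nabla\rho^\circ\|_q\exp\Big(C\int_0^t(1+\|\nabla E_s\|_\infty)\,ds\Big).
\]
The standard bound $\|\nabla E\|_\infty\lesssim1+\log(2+\|\nabla\rho\|_\infty)$ and Gronwall's lemma give the Sobolev estimates.

For two solutions $\rho,\tilde\rho$, the Hardy--Littlewood--Sobolev inequality yields
\[
 \|\div(\tilde\rho(E-\tilde E))\|_{4/3}\lesssim\|\nabla\tilde\rho\|_2\|E-\tilde E\|_4+\|\rho-\tilde\rho\|_{4/3}\lesssim\|\rho-\tilde\rho\|_{4/3},
\]
which gives uniqueness. The same estimates show that the iteration with frozen field is, for short times, bounded in $W^{1,1}\cap W^{1,\infty}$ and contracting in $L^{4/3}$. The a priori bounds make the solution global.

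The moment bound follows from the boundedness of $E$, and the continuity in time from Duhamel's formula. A bounded Lipschitz density with a first moment satisfies $|x|\rho^3\lesssim1$. The decay of $E$ follows by splitting the convolution at $|x'|=|x|/2$ and using $\|K*g\|_\infty^2\lesssim\|g\|_1\|g\|_\infty$. Compactness and uniqueness give the continuity in $\theta$.
\end{proof}

\begin{lem}[Dual equation]\label{l:dual}
Let $\rho$ be as above, $\theta>0$, $t\le T$ and $\psi\in C_b^\infty(S)$. Let $\varphi$ be the solution on $[0,t]$ of the linear system
\begin{equation}\label{dual}
 \partial_s\varphi+\theta\Delta\varphi+bE\cdot\nabla\varphi=2\pi b[\rho\varphi],\qquad\varphi_t=\psi .
\end{equation}
Then $\|\varphi_s\|_q\lesssim\|\psi\|_q$ and $\|\nabla\varphi_s\|_q\lesssim\|\psi\|_{W^{1,q}}$ for $1\le q\le\infty$, and
\[
 (q-1)\,\theta\int_0^t\|\nabla\varphi_s\|_q^2\,ds\lesssim\|\psi\|_q^2\qquad\text{for }1<q\le2 .
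\]
The constants depend only on $T,\Theta,M_0$.
\end{lem}

\begin{proof}
Since $\nabla E$, $\rho$ and $\nabla\rho$ are bounded, the first two bounds follow by applying Gronwall's lemma to \eqref{dual} and to its gradient. Testing with $|\varphi|^{q-2}\varphi$ gives $(q-1)\theta\int_0^t\la|\varphi|^{q-2},|\nabla\varphi|^2\ra\lesssim\|\psi\|_q^q$. H\"older's inequality gives $\|\nabla\varphi\|_q^2\le\|\varphi\|_q^{2-q}\la|\varphi|^{q-2},|\nabla\varphi|^2\ra$, and the last bound follows.
\end{proof}

\section{The mean-field limit at arbitrary coupling}

\begin{thm}\label{t:fixed}
Let $\theta_N\to\theta\in(0,\infty)$, and let $\mu^N$ be the empirical measure of a weak solution of \eqref{SDE} at temperature $\theta_N$. Assume that $\mu^N_0\to\rho^\circ$ narrowly in probability, for some $\rho^\circ\in\cP(S)$. Then:
\begin{enumerate}[label=(\roman*)]
\item The sequence $(\mu^N)$ is tight in $C([0,\infty);\cP(S))$, and each limit point is a.s.\ a weak solution of \eqref{PDE} with datum $\rho^\circ$.
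\item Every weak solution of \eqref{PDE} is bounded on $[t,\infty)\times S$ for each $t>0$. If $\rho^\circ$ has no atoms, then the weak solution with datum $\rho^\circ$ is unique, and $\mu^N$ converges to it in probability.
\end{enumerate}
\end{thm}

In this section constants may depend on $\theta$. For a bounded Lipschitz vector field $v$ which does not depend on $b$, the antisymmetry of $K$ gives
\begin{equation}\label{sym}
 \la\mu,F\cdot v\ra=\tfrac12\iint K(x-x')\cdot(v(x)-v(x'))\,[\mu](dx)[\mu](dx'),
\end{equation}
which is at most $\frac12\operatorname{Lip}(v)$ in absolute value.

\subsection{Regularity of the total density}

Let $C^2_0$ be the closure of $C_c^\infty(\R^2)$ in the $C^2$ norm. We consider curves $m\in C([0,\infty);\cP(\R^2))$ such that
\begin{equation}\label{sub}
 \Big|\la m_t-m_s,\varphi\ra-\theta\int_s^t\la m,\Delta\varphi\ra\Big|\le\int_s^t\la m\otimes m,\omega\ra
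\end{equation}
whenever $\varphi\in C_0^2$, $\omega\in C_b(\R^4)$ and $|\nabla\varphi(x)-\nabla\varphi(x')|\le\omega(x,x')|x-x'|$. By the symmetrization \eqref{sym}, the total density of any weak solution of \eqref{PDE} has this property.

Let $g_s(x):=e^{-|x|^2/4s}$. We measure concentration by
\[
 c_t(s):=\|g_s*m_t\|_\infty,\qquad Q_t(s):=\sup_x\int\frac{\sqrt s}{\sqrt{|x-x'|^2+s}}\,m_t(dx').
\]
Both are nondecreasing in $s$ and at most $1$. Both vanish as $s\to0$ if $m_t$ has no atoms.

\begin{lem}\label{l:reg}
Let $m$ satisfy \eqref{sub} and let $m_0$ have no atoms. Then there is $T_0>0$ such that $\|m_t\|_\infty\lesssim c_0(\theta t)/t$ for $0<t\le T_0$. In particular $t\|m_t\|_\infty\to0$ as $t\to0$, and $\|m_t\|_\infty\lesssim\|m_0\|_\infty$ on $[0,T_0]$.
\end{lem}

\begin{proof}
Fix $s,t>0$ and set $\ell=\ell(t'):=s+\theta(t-t')$. The function $\ell^{-1}g_\ell(\cdot-x_0)$ solves the backward heat equation in $t'$. By Riemann sums, \eqref{sub} extends to this time-dependent test function. Treating the cases $|x-x'|\le\sqrt\ell$ and $|x-x'|>\sqrt\ell$ separately, we find
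\[
 \frac{|\nabla g_\ell(x)-\nabla g_\ell(x')|}{|x-x'|}\lesssim\frac{g_{2\ell}(x)+g_{2\ell}(x')}{\sqrt\ell\,\sqrt{|x-x'|^2+\ell}} .
\]
Also $c_{t'}(2\ell)\le2c_{t'}(\ell)$. Hence $y(t'):=c_{t'}(\ell)/\ell$ satisfies $y(t_1)\le y(0)+C_1\int_0^{t_1}y\,Q_{t'}(\ell)\,\ell^{-1}dt'$ for $t_1\le t$. By Gronwall's lemma,
\begin{equation}\label{gron}
 \frac{c_t(s)}s\le\frac{c_0(s+\theta t)}{s+\theta t}\exp\Big(C_1\int_0^t\frac{Q_{t'}(\ell)}\ell\,dt'\Big).
\end{equation}

Choose $s_0$ with $Q_0(s_0)\le\theta/(8C_1)$. By \eqref{sub}, $Q_t(s_0)\le Q_0(s_0)+Ct/s_0$. So there is $T_0\le s_0/(2\theta)$ such that $Q_t(s_0)\le\theta/(4C_1)$ on $[0,T_0]$. For $t\le T_0$ and $s\le\theta t$, \eqref{gron} now gives $c_t(s)\le(s/\theta t)^{3/4}$. This bound is trivial for $s>\theta t$. Therefore
\[
 Q_t(s)\lesssim\sum_{k\ge0}2^{-k}c_t(4^ks)\lesssim(s/t)^{1/2}\qquad\text{for } t\le T_0.
\]
We return to \eqref{gron}, and use $Q\le1$ for $t'\le t/2$ and the last estimate for $t'>t/2$. The integral is then bounded uniformly in $s$ and $t\le T_0$. Letting $s\to0$ proves the lemma.
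\end{proof}

We say that $m$ is locally bounded on an open interval $J$ if it is bounded on $I\times\R^2$ for each compact $I\subset J$.

\begin{lem}\label{l:cont}
Let $m$ satisfy \eqref{sub} and let $m_t$ have no atoms for a.e.\ $t$. Suppose that on each open interval on which $m$ is locally bounded, it is the total density of some solution of \eqref{PDE}. Then $m$ is bounded on $[t,\infty)\times\R^2$ and $\|m_t\|_2^2\lesssim1/t$ for all $t>0$.
\end{lem}

\begin{proof}
Let $m_{t_0}$ have no atoms. By Lemma \ref{l:reg} there is a maximal nonempty interval $(t_0,t_1)$ on which $m$ is locally bounded. On it, the supremum of the corresponding solution $\rho$ is nonincreasing by \eqref{Lq}. If $t_1<\infty$, then $m_{t_1}$ is bounded, and Lemma \ref{l:reg} started at $t_1$ contradicts maximality. So $t_1=\infty$, and $t_0$ can be taken arbitrarily small. Finally, \eqref{Lq} and Nash's inequality give $\frac d{dt}\|\rho\|_2^2\le-c\|\rho\|_2^4$ on $(0,\infty)$.
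\end{proof}

\subsection{Estimates for the particles}

Let $m^N:=\mu^{N,+}+\mu^{N,-}$ and $\kappa_r(z):=r|z|/(r^2+|z|^2)$. Discs $B(x,r)$ are closed.

\begin{lem}\label{l:three}
Fix $T>0$, $r\in(0,1]$, $\varphi\in C_b^2(S)$ and $\zeta\in C_b^2(\R^2;[0,1])$. Up to terms $o(1)$ which tend to zero in probability uniformly in $0\le s\le t\le T$,
\begin{align}
 \la\mu^N_t-\mu^N_s,\varphi\ra&=\int_s^t\la\mu^N,\theta_N\Delta\varphi+F\cdot\nabla\varphi\ra+o(1),\label{E1}\\
 \int_0^T(m^N\otimes m^N)(|x-x'|<r)&\lesssim r^2+\int_0^T\la m^N\otimes m^N,\kappa_r(x-x')\ra+o(1).\label{E2}
\end{align}
Moreover, if $m^N(B(x,2r))\le\theta_N/2$ on $[s,t]$ for all $x\in\operatorname{supp}\zeta$, then
\begin{equation}\label{E3}
 \int_s^t\la m^N,\zeta a_r\ra\lesssim r+C_\zeta(t-s)+\frac1r\int_s^t\sup_xm^N(B(x,2r))+o(1),
\end{equation}
where $C_\zeta$ does not depend on $r$, and $C_\zeta=0$ if $\zeta\equiv1$.
\end{lem}

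\begin{proof}
All martingales below have the form $N^{-1}\sum_i\int v^i\cdot dB^i$ with bounded $v^i$, so they are $o(1)$. Thus \eqref{E1} is It\^o's formula.

For \eqref{E2}, let $\psi(z):=r^2\eta(|z|^2/r^2)$. The drift of $N^{-2}\sum_{i\ne j}\psi(D^{ij})\in[0,2r^2]$ is
\[
 \frac{2\theta_N}{N^2}\sum_{i\ne j}\Delta\psi(D^{ij})+2\int\la\mu^N,F\cdot\nabla\psi(\cdot-x_0)\ra\,m^N(dx_0).
\]
We have $\Delta\psi\ge4\cdot\one_{|z|<r}-C\kappa_r$. For $x\ne x'$ we also have
\[
 \big|K(x-x')\cdot(\nabla\psi(x)-\nabla\psi(x'))-2\cdot\one_{|x|\le r}\one_{|x'|\le r}\big|\lesssim\kappa_r(x)+\kappa_r(x').
\]
Indeed, the left-hand side is always bounded, it vanishes if both points lie in $B(0,r)$, and it is $O(r/|x'|)$ if $|x'|>4r$. By the occupation times formula for one coordinate of $D^{ij}$, the particles are distinct at a.e.\ time. At such times \eqref{sym} gives
\[
 \la\mu^N,F\cdot\nabla\psi(\cdot-x_0)\ra\ge\big([\mu^N](B(x_0,r))\big)^2-\tfrac1N-C\la m^N,\kappa_r(\cdot-x_0)\ra .
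\]
Dropping the square and integrating in time proves \eqref{E2}.

For \eqref{E3}, we apply Lemma \ref{l:pair} and the product rule to $N^{-2}\sum_{i\ne j}\zeta(X^i)H_r(D^{ij})\in[0,2r]$. The second-order terms which contain a derivative of $\zeta$ are bounded by $C_\zeta$. Since $\nabla H_r$ is odd, the terms which contain the force add up to $\la\mu^N,F\cdot(2\zeta\,\nabla H_r*m^N+v)\ra$, where
\[
 v(x):=\nabla\zeta(x)\,H_r*m^N(x)+\int(\zeta(x')-\zeta(x))\nabla H_r(x-x')\,m^N(dx').
\]
As $|\nabla^2H_r(z)|\lesssim1/|z|$, we have $\operatorname{Lip}(v)\le C_\zeta$, and \eqref{sym} bounds the contribution of $v$. Using $|F|\le a_r+1/r$, we see that the remaining contribution is at most
\[
 \theta_N\la m^N,\zeta a_r\ra+\frac2r\sup_xm^N(B(x,2r))
\]
in absolute value. The first term has a finite time integral, and is absorbed by the term $2\theta_N\la m^N,\zeta a_r\ra$ provided by Lemma \ref{l:pair}.
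\end{proof}

\subsection{Proof of Theorem \ref{t:fixed}}

\textbf{Step 1:} Reduction to a deterministic claim. Steps 2--4 prove the following. If a deterministic sequence of curves of empirical measures satisfies \eqref{E1}--\eqref{E3} and $\mu_0^N\to\rho^\circ$, then it is relatively compact, and its limit points are weak solutions with datum $\rho^\circ$. By density, the argument needs only countably many choices of $T,r,\varphi,\zeta$, which depend only on $\rho^\circ$ and $\theta$.

This implies (i). On a common probability space, every subsequence has a further subsequence along which all these errors vanish a.s. That subsequence is a.s.\ relatively compact in a Polish space, and hence tight. The defects in \eqref{E1}--\eqref{E3} are measurable functions of the curve $\mu^N$. So the claim also applies to a Skorokhod representation of any subsequence which converges in law, and identifies its limit.

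\smallskip
\textbf{Step 2:} The total density. By \eqref{sym} and \eqref{E1},
\[
 |\la m_t^N-m_s^N,\varphi\ra|\lesssim\|\nabla^2\varphi\|_\infty(t-s)+o(1)\qquad\text{for }\varphi\in C_0^2.
\]
This gives equicontinuity and, with cut-off functions at large scales, uniform tightness. So along a subsequence $m^N\to m$ in $C([0,\infty);\cP(\R^2))$, and $m$ satisfies \eqref{sub}. In \eqref{E2} we let $N\to\infty$ and then $r\to0$. Since $\kappa_r\to0$ boundedly and everywhere, $m_t$ has no atoms for a.e.\ $t$.

\smallskip
\textbf{Step 3:} Positive times. Let $m$ be locally bounded on $J$, and let $I\subset J$ be a compact interval. Then $\limsup_N\sup_{t\in I,\,x}m^N_t(B(x,2r))\le C_Ir^2$. For small $r$, \eqref{E3} with $\zeta\equiv1$ yields
\[
 \limsup_N\int_I\la m^N,a_r\ra\le C_I\,r .
\]
By \eqref{Kr}, we may thus replace $K$ in \eqref{E1} by the bounded continuous kernel $K_r$, at the price of an error $O(r)$. It follows that $(\mu^N)$ is equicontinuous on $I$, and that its limit points on $J$ solve \eqref{PDE}.

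Lemma \ref{l:cont} now shows that we may take $J=(0,\infty)$. It also gives
\begin{equation}\label{intg}
 \la m_t\otimes m_t,|x-x'|^{-1}\ra\lesssim\|m_t\|_{4/3}^2\le\|m_t\|_2\lesssim t^{-1/2}.
\end{equation}

\smallskip
\textbf{Step 4:} The initial time. Let $A$ be the finite set of atoms of $m_0$ with mass at least $\theta/8$. Functions $\varphi\in C_c^\infty(S)$ with $\nabla\varphi=0$ near $A$ are uniformly dense in $C_0(S)$. For such $\varphi$, take $\zeta\in C_c^\infty(\R^2\setminus A)$ equal to $1$ on the support of $\nabla\varphi$.

By compactness, $m_0(B(x,3r))<\theta/4$ on $\operatorname{supp}\zeta$ for small $r$. Hence the hypothesis of \eqref{E3} holds on $[0,t]$ for small $t$ and large $N$. With \eqref{E1} and $|F|\le a_r+1/r$ we obtain
\[
 \limsup_N\sup_{s\le t}|\la\mu^N_s-\mu^N_0,\varphi\ra|\le C_\varphi\,(r+t/r).
\]
Letting $t\to0$ and then $r\to0$ gives equicontinuity at time zero. So $(\mu^N)$ is relatively compact, and its limit points start from $\rho^\circ$. By \eqref{intg}, the weak formulation extends to time zero and to all $\varphi\in C_b^2(S)$. This proves the claim.

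\smallskip
\textbf{Step 5:} Proof of (ii). By its integrability condition, a weak solution has no atoms at a.e.\ time. So Lemma \ref{l:cont} gives the boundedness.

For uniqueness we use Kato's weighted norm \cite{Kato}. Let $\rho,\tilde\rho$ be weak solutions with the same atomless datum. By Lemma \ref{l:reg}, $t^{1/4}\|\rho_t\|_{4/3}\le(t\|\rho_t\|_\infty)^{1/4}\to0$ as $t\to0$, and likewise for $\tilde\rho$. Duhamel's formula and $\|f\,K*g\|_1\lesssim\|f\|_{4/3}\|g\|_{4/3}$ give
\[
 \|\rho_t-\tilde\rho_t\|_{4/3}\lesssim\int_0^t(t-s)^{-3/4}\big(\|\rho_s\|_{4/3}+\|\tilde\rho_s\|_{4/3}\big)\|\rho_s-\tilde\rho_s\|_{4/3}\,ds .
\]
Hence $d(t):=\sup_{s\le t}s^{1/4}\|\rho_s-\tilde\rho_s\|_{4/3}$ is finite and satisfies $d(t)\le\frac12d(t)$ for small $t$. So the solutions agree for a short time. The argument can be restarted at any positive time, and thus they agree for all time. Convergence in probability now follows from (i). \qed

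\section{The mean-field limit at vanishing temperature}\label{s:rate}

Let $\rho$ and $E$ be given by Proposition \ref{p:PDE}, with the same $\theta$ as in \eqref{SDE}. We compare $X^i$ with the solution of
\begin{equation}\label{bar}
 d\bar X^i_t=\sqrt{2\theta}\,dB^i_t+b^iE_t(\bar X^i_t)\,dt,\qquad\bar X^i_0=X^i_0 .
\end{equation}

\begin{thm}\label{t:rate}
Let $T,\Theta,M_0>0$ and $n\in\mathbb N$. There exist $c,C,N_0>0$ such that the following holds for $N\ge N_0$. Suppose that
\[
 \theta\le\Theta\qquad\text{and}\qquad\beta=\frac1{N\theta}\le\frac c{(\log N)^7}.
\]
Suppose also that the pairs $(X_0^i,b^i)$ are independent, and that the average $\rho^\circ$ of their laws satisfies \eqref{data}. Then every weak solution of \eqref{SDE} satisfies
\[
 \P\Big(\max_i\sup_{t\le T}|X^i_t-\bar X^i_t|>C\,\frac{(\log N)^3}{\sqrt N}\Big)\le N^{-n}.
\]
\end{thm}

The processes $(\bar X^i,b^i)$ are independent. The average of their laws at time $t$ is $\rho_t$, since both solve the same linear Fokker--Planck equation. Hence $\E|\la\mu_t-\rho_t,\varphi\ra|\lesssim(\log N)^3N^{-1/2}$ for bounded Lipschitz $\varphi$. For i.i.d.\ data the central limit theorem at $t=0$ shows that this rate is optimal up to the logarithm.

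\begin{cor}\label{c:inviscid}
Fix $\sigma>0$, let $N\gamma_N\to\infty$ and $\gamma_N(\log N)^7\to0$, and let the initial data be as in Theorem \ref{t:rate} with $\rho^\circ$ fixed. Then, in the time scale of \eqref{SDE}, $\mu^N$ converges in probability in $C([0,\infty);\cP(S))$ to the solution of \eqref{PDE} with $\theta=0$ given by Proposition \ref{p:PDE}.
\end{cor}

\begin{proof}
Let $\bar\mu$ be the empirical measure of the $(\bar X^i,b^i)$, and let $\varphi\in C_c^\infty(S)$. The variable $\la\bar\mu_t-\rho_t,\varphi\ra$ is centred with variance $O(1/N)$. By It\^o's formula it is uniformly Lipschitz in $t$ up to a vanishing martingale. So it tends to zero in probability, locally uniformly in $t$. Now use Theorem \ref{t:rate} and the continuity of $\rho$ in $\theta$.
\end{proof}

\subsection{Two modified trajectories and a stopping time}

We set
\[
 L:=\log N,\qquad R:=\frac{\Lambda L^2}{\sqrt N},\qquad\delta:=N^{-8},\qquad h:=N^{-6},\qquad
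 \e:=\frac{R^2L^3}\theta=\Lambda^2\beta L^7 .
\]
At the end we first choose $\Lambda\ge1$ large, then $c$ so small that $\e\le1$ is small, and then $N_0$. The constants in $\lesssim$ depend only on $T,\Theta,M_0,n$, and not on $\Lambda$ or $c$.

We write ``w.h.p.'' for ``outside an event of probability $O(N^{-n-1})$''. We use two standard bounds, valid for any fixed $n'$ with probability at least $1-N^{-n'}$ and with constants depending on $n'$. They can therefore be applied to polynomially many choices at once. The first is Bernstein's inequality,
\begin{equation}\label{bern}
 |\la\mu_0-\rho^\circ,g\ra|\lesssim\sqrt{L\la\rho^\circ,g^2\ra/N}+L\|g\|_\infty/N .
\end{equation}
The second is the exponential inequality for a continuous local martingale $M$ with $M_0=0$: for fixed $\lambda>0$ and all times, $|M|\lesssim\lambda\la M\ra+L/\lambda$. In particular $|M|\lesssim\sqrt{Lv}$ if $\la M\ra\le v$ for a constant $v$.

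Let $n^i_r:=b^i(K-K_r)*[\mu](X^i)$ be the short-range force, so that $|n_r^i|\le a^i_r$. Define
\[
 y^i_t:=\int_0^te^{-(t-s)/h}n^i_\delta\,ds,\qquad z^i_t:=\int_0^te^{-L(t-s)}n^i_R\,ds,\qquad Y^i:=X^i-y^i,\qquad Z^i:=X^i-z^i.
\]
Then
\begin{align*}
 dY^i&=\sqrt{2\theta}\,dB^i+\big(b^iE(Y^i)+w^i\big)\,dt,& w^i&:=b^iK_\delta*[\mu](X^i)+y^i/h-b^iE(Y^i),\\
 dZ^i&=\sqrt{2\theta}\,dB^i+V^i\,dt,& V^i&:=b^iK_R*[\mu](X^i)+Lz^i .
\end{align*}
We use $Y$ to count close encounters, and $Z$ to estimate the density. Let
\[
 \nu:=\frac1N\sum_i\delta_{(Z^i,b^i)},\qquad f:=\chi_R*\nu,\qquad u:=f-\rho,\qquad G:=K*[u],
\]
so that $E+G=K_R*[\nu]$. Let $\tau$ be the first time at which one of the inequalities
\begin{equation}\label{stop}
 \|u_t\|_\infty<\frac1L,\qquad\max_i|y^i_t|<\delta,\qquad\max_i|z^i_t|<R,\qquad\max_i\int_0^t|w^i|^2\,ds<\frac\theta L
\end{equation}
fails, with $\tau=T$ if none fails on $[0,T]$. All four quantities are continuous in time. Until Step 3 of Section \ref{s:proof} we work on $\{\tau>0\}$.

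On $[0,\tau]$ we have $f\lesssim1$. Hence any disc of radius $O(R)$ contains $O(NR^2)$ of the points $X^j$ or $Z^j$. Comparing sums with integrals against $f$ gives
\begin{equation}\label{sums}
 \frac1N\sum_j\frac1{|x-Z^j|+R}\lesssim1,\qquad\frac1N\sum_j\frac1{(|x-Z^j|+R)^2}\lesssim L,
\end{equation}
and the same holds with $X^j$ in place of $Z^j$. In particular $|V^i|\lesssim1$. It follows that w.h.p.
\begin{equation}\label{osc}
 |Z^i_t-Z^i_s|\lesssim\sqrt{hL}\qquad\text{for all $i$ and all $s,t\in[0,\tau]$ with }|t-s|\le h .
\end{equation}
Finally, for $|x-x'|\le\frac12$ we have the log-Lipschitz estimate $|G(x)-G(x')|\lesssim|x-x'|\big(\|u\|_1+\|u\|_\infty\log\frac1{|x-x'|}\big)$. On $[0,\tau]$ it gives
\begin{equation}\label{modG}
 |G(x)-G(x')|\lesssim R\qquad\text{for }|x-x'|\le R .
\end{equation}

\subsection{Close encounters}

A window of length $l$ is a set of the form $[kl,(k+1)l]\cap[0,\tau]$ with an integer $k\ge0$. A dyadic radius is a number $r=2^k\delta\in[\delta,2R]$. There are $O(L)$ dyadic radii.

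\begin{lem}\label{l:occ}
W.h.p., for all $i$, all dyadic radii $r$ and all windows $I$ of length $l\in\{h,1/L\}$,
\[
 O^i_r(I):=\frac1N\sum_{j\ne i}\int_I\one_{|D^{ij}|\le r}\,dt\lesssim r^2(l+\beta L^2).
\]
\end{lem}

\begin{proof}
Continue $Y^j$ after $\tau$ as a solution $\hat Y^j$ of its equation with $w^j$ replaced by $0$. Let $I_0$ be the deterministic interval in $[0,T]$ from which $I$ is cut. By \eqref{stop},
\[
 O^i_r(I)\le\frac1N\sum_{j\ne i}O^{ij},\qquad O^{ij}:=\int_{I_0}\one_{|\hat Y^i-\hat Y^j|\le3r}\,dt\in[0,1].
\]
Let $\bar O^{ij}$ be the same functional of $\bar X^i,\bar X^j$, and let $k:=\lceil L\rceil$.

\smallskip
\textbf{Step 1:} Comparison with independent particles. For a set $J$ of at most $k+1$ indices, let
\[
 M:=\frac1{\sqrt{2\theta}}\sum_{j\in J}\int_0^\tau w^j\cdot dB^j,\qquad\mathcal Z:=e^{-M-\la M\ra/2},\qquad\Q:=\mathcal Z\,\P .
\]
By \eqref{stop}, $\la M\ra\le|J|/(2L)$. By Girsanov's theorem, the law of $(\hat Y^j)_{j\in J}$ under $\Q$ is that of $(\bar X^j)_{j\in J}$ under $\P$. Moreover,
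\[
 \E_\Q\mathcal Z^{-(L+1)}=\E\mathcal Z^{-L}\le\exp\Big(\frac{L^2+L}2\cdot\frac{|J|}{2L}\Big)=e^{(L+1)|J|/4}.
\]
For any functional $\Phi\in[0,1]$ of the paths with indices in $J$, H\"older's inequality thus gives
\[
 \E\Phi(\hat Y)\le e^{|J|/4}\big(\E\Phi(\bar X)\big)^{L/(L+1)}\le C^k\big(\E\Phi(\bar X)+N^{-20k}\big).
\]
In the last step we used $x^{L/(L+1)}\le e^{20k}(x+N^{-20k})$ for $x\ge0$. Each term in the expansion of $(\sum_jO^{ij})^k$ involves at most $k+1$ particles. Therefore
\begin{equation}\label{comp}
 \Big\|\frac1N\sum_{j\ne i}O^{ij}\Big\|_{L^k(\P)}\lesssim\Big\|\frac1N\sum_{j\ne i}\bar O^{ij}\Big\|_{L^k(\P)}+N^{-20}.
\end{equation}

\smallskip
\textbf{Step 2:} The independent particles. We condition on the path of $\bar X^i$ and write $\E'$ for the conditional expectation. The variables $\bar O^{ij}$, $j\neq i$, are then independent. Since $\rho$ is bounded, $\sum_j\E'\bar O^{ij}\lesssim Nr^2l$.

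As $\div E$ is bounded, Nash's argument bounds the transition density of \eqref{bar} over a time $t\le T$ by $C/(\theta t)$. So from any starting time and point, the expected remaining part of $\bar O^{ij}$ is at most
\[
 \int_0^1\min\Big\{1,\frac{Cr^2}{\theta t}\Big\}\,dt\le\frac{C'r^2L}\theta=:A .
\]
The Markov property gives $\E'(\bar O^{ij})^q\le q!\,A^{q-1}\E'\bar O^{ij}$ for integers $q\ge1$. Hence $\E'e^{\bar O^{ij}/2A}\le1+\E'\bar O^{ij}/A$, and
\[
 \E\exp\Big(\frac1{2A}\sum_{j\ne i}\bar O^{ij}\Big)\le\exp(CNr^2l/A).
\]
Thus $\|\sum_j\bar O^{ij}\|_{L^k(\P)}\lesssim Nr^2l+kA$. Since $kA/N\lesssim r^2\beta L^2$ and $N^{-20}\lesssim r^2\beta L^2$, the right-hand side of \eqref{comp} is $O(r^2(l+\beta L^2))$. Markov's inequality with exponent $k\ge\log N$ and a union bound complete the proof.
\end{proof}

\begin{lem}\label{l:disp}
W.h.p., $|y^i|\lesssim\delta/L$ and $|z^i|\lesssim R/L$ on $[0,\tau]$ for all $i$.
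\end{lem}

\begin{proof}
Let $I$ be a window of length $h$, and let $\alpha:=\max_i\int_Ia^i_\delta\,dt$. This is finite by the definition of a weak solution. By \eqref{Kr}, \eqref{sums} and the bound on the number of particles within distance $R$,
\[
 |F^i|\lesssim a^i_\delta+R^2/\delta+1\lesssim a_\delta^i+\theta/\delta .
\]

We apply Lemma \ref{l:pair} with $r=\delta$ on $I$. The martingale has quadratic variation at most $4\theta\int_I\one_{|D^{ij}|\le2\delta}$, and we use the exponential inequality with $\lambda=1/\delta$. W.h.p., for all pairs and windows,
\[
 \theta\int_I\frac{\one_{0<|D^{ij}|<\delta}}{|D^{ij}|}\,dt\lesssim\delta L+\alpha+\frac\theta\delta\int_I\one_{|D^{ij}|\le2\delta}\,dt .
\]
The left-hand side vanishes unless $X^j$ comes within distance $\delta$ of $X^i$ during $I$. By \eqref{stop} and \eqref{osc}, this requires $|Z^i-Z^j|\lesssim R$ at the start of $I$, which leaves $O(NR^2)$ indices $j$. We sum over these, divide by $N\theta$ and use Lemma \ref{l:occ}:
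\[
 \alpha\lesssim\frac{R^2}\theta(\delta L+\alpha)+\delta(h+\beta L^2).
\]
Since $R^2/\theta\le L^{-3}$ and $\beta\le L^{-7}$, we get $\alpha\lesssim\delta/L$. Summing over the windows with the exponential weight in the definition of $y^i$ gives $|y^i|\lesssim\delta/L$. It also follows that $\int_0^\tau a_\delta^i\lesssim\delta/h=N^{-2}$.

Now let $I$ be a window of length $1/L$. Summing over the dyadic radii, we find
\[
 \int_Ia^i_R\,dt\le\int_Ia_\delta^i\,dt+\sum_r\frac2r\,O^i_r(I)\lesssim N^{-2}+R\Big(\frac1L+\beta L^2\Big)\lesssim\frac RL .
\]
The bound on $z^i$ follows in the same way as the bound on $y^i$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rate}}\label{s:proof}

We show that w.h.p.\ all inequalities in \eqref{stop} are still strict at time $\tau$.

\smallskip
\textbf{Step 1:} The equation for $u$. By \eqref{Kr}, \eqref{sums} and Lemma \ref{l:disp},
\[
 |K_R*[\mu](X^i)-K_R*[\nu](Z^i)|\lesssim L\max_j|z^j|\lesssim R .
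\]
Together with \eqref{modG} and the Lipschitz bound on $E$, this gives on $[0,\tau]$
\begin{equation}\label{V}
 |V^i-b^i(E+G)(x)|\lesssim R\qquad\text{whenever }|x-Z^i|\le R .
\end{equation}

Let $\varphi$ be the deterministic solution of \eqref{dual} with final datum $\psi$ at time $t$. We apply It\^o's formula to $\la f,\varphi\ra=\la\nu,\chi_R*\varphi\ra$ and subtract the equation for $\rho$. By \eqref{V}, on $[0,t\wedge\tau]$,
\[
 d\la u,\varphi\ra=\Big(\la u,(\partial_s+\theta\Delta+bE\cdot\nabla)\varphi\ra+\la\rho+u,bG\cdot\nabla\varphi\ra+O\big(R\la f,|\nabla\varphi|\ra\big)\Big)ds+dM,
\]
where $M$ is a martingale which starts at zero, and which we stop at $\tau$. It satisfies
\begin{equation}\label{QV}
 \la M\ra_t=\frac{2\theta}N\int_0^{t\wedge\tau}\la\nu,|\chi_R*\nabla\varphi|^2\ra\,ds .
\end{equation}
Since $\div G=2\pi[u]$, we have
\[
 \la\rho,bG\cdot\nabla\varphi\ra=-\la bG\cdot\nabla\rho,\varphi\ra-2\pi\int[u]\,[\rho\varphi]\,dx .
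\]
By \eqref{dual}, the last term cancels the first term of the drift. Hence, if $t\le\tau$,
\begin{equation}\label{main}
 |\la u_t,\psi\ra|\lesssim|\la u_0,\varphi_0\ra|+|M_t|+\int_0^t\Big(\|G\|_\infty\big(\la|u|,|\nabla\varphi|\ra+\la|\nabla\rho|,|\varphi|\ra\big)+R\la f,|\nabla\varphi|\ra\Big)ds .
\end{equation}
As $\nu_0=\mu_0$, the initial term is
\[
 \la u_0,\varphi_0\ra=\la\mu_0-\rho^\circ,\chi_R*\varphi_0\ra+O\big(R\min\{\|\varphi_0\|_1,\|\varphi_0\|_\infty\}\big).
\]

We apply \eqref{main} with test functions centred at a point $x$, for $(t,x)$ in the polynomially large grid $h\mathbb Z\times\delta\mathbb Z^2$ restricted to $0\le t\le T$ and $|x|\le3N^{n+3}$. This suffices to bound $u$ and $\chi_R*G$ on $[0,\tau]\times\R^2$ up to an error $O(1/N)$, for two reasons.
\begin{itemize}
\item Both functions are $O(R^{-3})$-Lipschitz in $x$. By \eqref{osc} and Proposition \ref{p:PDE}, they change by $O(R^{-3}\sqrt{hL}+h^{1/4})=O(1/N)$ over a time $h$.
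\item By the moment bound, w.h.p.\ all $|X_0^i|\le N^{n+3}$. The particles $Z^i$ move a distance $O(L)$ before $\tau$. By the decay of $\rho$ and $E$, both functions are therefore $O(1/N)$ for $|x|\ge2N^{n+3}$.
\end{itemize}

\smallskip
\textbf{Step 2:} The field. We have $\chi_R*G_t(x)=\la u_t,\psi_1+\psi_2\ra$, componentwise, with
\[
 \psi_1(x',b):=b\,(K_R-K_1)(x-x'),\qquad\psi_2(x',b):=b\,K_1(x-x').
\]
By \eqref{Kr} and Lemma \ref{l:dual}, the solution with datum $\psi_1$ satisfies
\[
 \|\varphi\|_1\lesssim1,\qquad\|\nabla\varphi\|_1\lesssim L,\qquad\|\varphi\|_\infty\lesssim\frac1R,\qquad\|\varphi\|_2^2+\theta\int_0^t\|\nabla\varphi\|_2^2\,ds\lesssim L .
\]
By Jensen's inequality and $f\lesssim1$, \eqref{QV} gives $\la M\ra_t\lesssim L/N$. With \eqref{bern}, the first two terms in \eqref{main} are w.h.p.\ $O(R+L/\sqrt N+L/(NR))=O(R)$. The integrand is $O(\|G\|_\infty+RL)$, because $\|u\|_\infty\le1/L$ compensates $\|\nabla\varphi\|_1\lesssim L$.

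The solution with datum $\psi_2$ satisfies $\|\varphi\|_{W^{1,\infty}}\lesssim1$. The first two terms in \eqref{main} are again $O(R)$ w.h.p. The integrand is $O(\|G\|_\infty+R)$, since $u$, $f$ and $\nabla\rho$ are bounded in $L^1$.

By \eqref{modG}, $\|G-\chi_R*G\|_\infty\lesssim R$. Altogether $\|G_t\|_\infty\lesssim RL+\int_0^t\|G_s\|_\infty\,ds$, and Gronwall's lemma gives
\begin{equation}\label{G}
 \sup_{t\le\tau}\|G_t\|_\infty\lesssim RL .
\end{equation}

\smallskip
\textbf{Step 3:} The density. Take $\psi=\chi_\delta(x-\cdot)$ on one species and $\psi=0$ on the other. Let $p:=1+1/L$, so that $p'=L+1$. Then $\|\psi\|_1=1$ and $\|\psi\|_p\lesssim\delta^{-2/p'}\lesssim1$. Lemma \ref{l:dual} gives
\[
 \|\varphi\|_1\lesssim1,\qquad\theta\int_0^t\|\nabla\varphi\|_p^2\,ds\lesssim L .
\]
On $[0,\tau]$, interpolation between $L^1$ and $L^\infty$ yields $\|f\|_{p'}\lesssim1$ and $\|u\|_{p'}\lesssim1/L$. Also $\|\chi_R\|_{p'}\lesssim R^{-2}$. Therefore
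\[
 \la\nu,|\chi_R*\nabla\varphi|^2\ra\le\|\chi_R*\nabla\varphi\|_\infty\la f,|\nabla\varphi|\ra\lesssim R^{-2}\|\nabla\varphi\|_p^2,
\]
and $\la M\ra_t\lesssim L/(NR^2)$. For $g=\chi_R*\varphi_0$, both $\|g\|_\infty$ and $\la\rho^\circ,g^2\ra$ are $O(R^{-2})$. So w.h.p.\ the first two terms in \eqref{main} are
\[
 O\Big(R+\frac L{R\sqrt N}\Big)=O\Big(R+\frac1{\Lambda L}\Big).
\]
By \eqref{G}, the integral in \eqref{main} is bounded by a constant times
\[
 RL+R\int_0^t\|\nabla\varphi\|_p\,ds\lesssim RL+R\sqrt{L/\theta}=RL+\frac{\sqrt\e}L .
\]
Since $\|u-\chi_\delta*u\|_\infty\lesssim\delta R^{-3}\le1/N$, we conclude that
\begin{equation}\label{u}
 \sup_{t\le\tau}\|u_t\|_\infty\lesssim\frac{\Lambda^{-1}+\sqrt\e}L+RL .
\end{equation}
At $t=0$ this estimate uses only \eqref{bern} and none of the bounds \eqref{stop}. For large $\Lambda$ and $N$ it thus also shows that $\tau>0$ w.h.p.

\smallskip
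\textbf{Step 4:} The drift of $Y$. By \eqref{V}, \eqref{G}, Lemma \ref{l:disp} and $|y^i|/h\le N^{-2}$,
\[
 |w^i|\lesssim RL+|(K_\delta-K_R)*[\mu](X^i)|\lesssim RL+\frac1N\sum_{j\ne i}\frac{\one_{|D^{ij}|<R}}{|D^{ij}|+\delta}.
\]
The sum has $O(NR^2)$ nonzero terms. Adding up Lemma \ref{l:occ} over the windows of length $1/L$ gives $O^i_r([0,\tau])\lesssim r^2$. By the Cauchy--Schwarz inequality and a sum over the dyadic radii,
\begin{equation}\label{w}
 \int_0^\tau|w^i|^2\,dt\lesssim R^2L^2+R^2\sum_r\frac{O^i_r([0,\tau])}{r^2}\lesssim R^2L^2=\e\,\frac\theta L .
\end{equation}

\smallskip
\textbf{Step 5:} Conclusion. We choose $\Lambda$ large, then $c$ small, and then $N_0$ large. By Lemma \ref{l:disp}, \eqref{u} and \eqref{w}, w.h.p.\ all inequalities in \eqref{stop} are strict at time $\tau$. Hence $\tau=T$.

On this event, \eqref{V} and \eqref{G} give
\[
 \Big|\frac d{dt}(Z^i-\bar X^i)\Big|=|V^i-b^iE(\bar X^i)|\lesssim RL+|Z^i-\bar X^i|\qquad\text{on }[0,T].
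\]
Gronwall's lemma and $|X^i-Z^i|\le R$ yield $|X^i-\bar X^i|\lesssim RL=\Lambda L^3/\sqrt N$ for all $i$. \qed

\end{document}
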